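\documentclass[10pt]{article}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sh}{\mathbb{G}}
\newcommand{\FR}{\mathsf{F}(\R)}
\newcommand{\fm}{\mathbf{f}}
\newcommand{\dm}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\tot}{{\textstyle\int}}
\newcommand{\sem}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Soundness Proof for Reflexive Graph Models of Parametricity}
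\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sojakova and Johann's framework for relational parametricity allows the
Identity Extension Lemma to hold up to coherent isomorphism. Their main
theorem says that each parametric model in their sense interprets System F
soundly, with types and terms acting as functors and natural transformations
that preserve face maps and degeneracies. We give a short, self-contained
proof under the same hypotheses. Placing sets and relations in one category
turns the preservation and coherence conditions into ordinary functoriality
and naturality, so that cartesian closure follows from one cancellation
property. Interpreting each quantifier at a generic instance of its body makes
substitution hold on the nose, so that soundness can be checked directly in
the given model.
\end{abstract}

\section{Introduction}

In Reynolds' account of polymorphism~\cite{reynolds}, a type of System F acts
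on relations as well as on sets. Two results connect these actions: types send
equality relations to equality relations (the \emph{Identity Extension
Lemma}), and terms send related inputs to related outputs (the
\emph{Abstraction Theorem}). Categorical versions of this account have been
based on reflexive graphs~\cite{rr,oht,dr} and on bifibrations~\cite{ghani}.
Sojakova and Johann~\cite{sj} pointed out that when Reynolds' model is built
inside an impredicative type theory, $\Eq(A\times B)$ need only be
\emph{isomorphic} to $\Eq(A)\times\Eq(B)$. Continuing their work
in~\cite{js}, they gave a framework that keeps track of such isomorphisms.

The main theorem of that framework~\cite[Theorem 65]{sj} is the soundness of
its parametric models.\footnote{Statements and numbers refer to the arXiv
version of~\cite{sj}. The conference version is organized around a notion of
$\lambda2$-fibration with isomorphisms.} It is reached in three stages. First,
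functors that preserve face maps and degeneracies are shown to form a split
fibration $\FR$ with cartesian closed fibers (Theorem 57 there). Naturality
and preservation of degeneracies are verified separately for each structure
map; for exponentials alone this takes four chains of equalities with 26 steps
in all. Second, the given model is replaced by one whose quantifiers commute
strictly with substitution (Lemma 63 there, stated without proof). Third,
Seely's soundness theorem~\cite{seely} is applied to the replacement. The
first two stages are mostly concerned with moving isomorphisms past other
structure, so it is natural to ask:

\begin{center}
\emph{Can the isomorphisms be kept without calculating with them?}
\end{center}

They can. For the first stage we form the Grothendieck construction of the
reflexive graph category itself. Identity extension then becomes the action of
a functor on certain morphisms, and the three conditions on a term (naturality,
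preservation of face maps, preservation of degeneracies) become a single
naturality condition. For the other two stages we observe that the body of a
type $\forall\alpha.B$ has a \emph{skeleton} that substitution never changes.
If the semantic quantifier is applied only to skeletons, no Beck-Chevalley
isomorphism enters the interpretation.

Both devices have a history. That the Grothendieck construction turns
pseudonatural transformations into functors over the base is classical; see
\cite{jacobs} for background. Obtaining strict stability by choosing structure
at a generic instance is the method of Voevodsky's universes and of the local
universes of Lumsdaine and Warren~\cite{lw}. The closest work is that of
Bocquet~\cite{bocquet}, who strictifies dependent type formers by evaluating
them at most general generalizations; skeletons are an elementary case of
these. Odersky and L\"aufer~\cite{ol} lift subexpressions out of quantified
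types in a similar way to encode System F, and the corresponding operation on
terms is Hughes' extraction of maximal free expressions~\cite{hughes}. We use
these ideas, but assume no theorem from these papers or from~\cite{sj,seely}.

\smallskip
\noindent What we contribute is the resulting proof, which has two independent
parts:
\begin{itemize}
\item \emph{A construction of $\FR$ in which all the calculations for
exponentials follow from one bijection (Lemma~\ref{lem:cancel}).}
\item \emph{A direct interpretation of System F in any $\lambda2$-fibration,
which validates substitution and the $\beta\eta$-laws exactly even when
Beck-Chevalley holds only up to isomorphism
(Proposition~\ref{prop:sound}).}
\end{itemize}
Together they give the theorem of Sojakova and Johann, which is
Theorem~\ref{thm:main} below.

\paragraph{Fibrational Preliminaries}
A split fibration $U:\E\to\B$ amounts to categories $\E_n$, for $n$ in $\B$,
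and reindexing functors $f^*:\E_m\to\E_n$, for $f:n\to m$, with $\id^*=\id$
and $(g\circ f)^*=f^*g^*$. All categorical structure is understood to be
chosen. The following notions are those of~\cite{sj}.

\begin{definition}
A \emph{$\lambda^\to$-fibration} is a split fibration $U:\E\to\B$ in which:
\begin{itemize}
\item the objects of $\B$ are the natural numbers, $0$ is terminal, and $n+1$
is a product of $n$ and $1$;
\item objects of $\E_n$ correspond bijectively to morphisms $n\to1$, with
$f^*$ corresponding to precomposition with $f$;
\item the fibers are cartesian closed, and each $f^*$ preserves this structure
up to the canonical isomorphisms.
\end{itemize}
It is a \emph{split $\lambda^\to$-fibration} if those isomorphisms are
identities.
\end{definition}

We write $\pi_1,\ldots,\pi_n$ for the objects of $\E_n$ corresponding to the
projections, and $\langle X_1,\ldots,X_r\rangle:n\to r$ for the morphism given
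by objects $X_i$ of $\E_n$. We write $p:n+1\to n$ for the first projection and
$f^+$ for $f\times\id_1$, so that $(f^+)^*p^*=p^*f^*$.

\begin{definition}
A \emph{$\lambda2$-fibration} is a $\lambda^\to$-fibration in which each
$p^*:\E_n\to\E_{n+1}$ has a right adjoint $\forall_n$, and the canonical
morphism $f^*\forall_mX\to\forall_n(f^+)^*X$ is invertible for all $f:n\to m$
and $X$ in $\E_{m+1}$ (Beck-Chevalley).
\end{definition}

Call a morphism $e:p^*Z\to X$ of $\E_{n+1}$ \emph{universal} if every
$p^*W\to X$ equals $e\circ p^*h$ for a unique $h:W\to Z$. Equivalently, its
transpose $Z\to\forall_nX$ is invertible. The Beck-Chevalley morphism is the
transpose of $(f^+)^*c_X$, where $c_X:p^*\forall_mX\to X$ is the counit. So
Beck-Chevalley says exactly that \emph{every $(f^+)^*c_X$ is universal}.

\section{Reflexive Graph Categories and Their Total Categories}\label{sec:total}

Fix a locally small ambient category $\C$ with finite products. An internal
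category $A$ gives, at each \emph{stage} $J\in\C$, an ordinary category with
objects $\C(J,A_0)$ and morphisms $\C(J,A_1)$. By the Yoneda lemma, internal
functors and natural transformations are the same as families of ordinary
ones that commute with restriction along all $J'\to J$. An internal cartesian
closed structure is a cartesian closed structure at each stage that
restriction preserves on the nose.

We therefore work at an arbitrary stage, which we suppress, and understand
functors and transformations to be such families. Our constructions use only
the given functors and transformations, composition, inverses, and the chosen
cartesian closed structure. All of these commute with restriction, so the
results are again internal. We first recall the definitions from~\cite{sj}.

\begin{definition}
A \emph{reflexive graph category} $\X$ consists of internal categories
$\X(0)$ and $\X(1)$, distinct \emph{face maps}
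$\fm_\top,\fm_\bot:\X(1)\to\X(0)$, and a \emph{degeneracy}
$\dm:\X(0)\to\X(1)$, with $\fm_\star\dm=\id$ for $\star\in\{\top,\bot\}$. A
\emph{reflexive graph category with isomorphisms} $\R=(\X,\M)$ has in addition
wide internal subgroupoids $\M(l)\subseteq\X(l)$ preserved by these three
functors. The morphisms of $\M(l)$ are called \emph{relevant}.
\end{definition}

Powers $\M^n$ are formed levelwise, with $\fm_\star$ and $\dm$ acting on each
component.

\begin{definition}\label{def:functor}
A \emph{face map- and degeneracy-preserving reflexive graph functor}
$F:\M^n\to\M^m$ consists of functors $F(l):\M(l)^n\to\M(l)^m$ and a natural
isomorphism $\varepsilon_F:\dm F(0)\to F(1)\dm$ with components in $\M(1)^m$,
such that
\[
\fm_\star F(1)=F(0)\fm_\star,\qquad \fm_\star\varepsilon_F=\id.
\]
These compose levelwise, with
$\varepsilon_{GF}=G(1)\varepsilon_F\circ\varepsilon_GF(0)$. Identities and
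projections have $\varepsilon=\id$.

For $F,G:\M^n\to\M$, a \emph{face map- and degeneracy-preserving reflexive
graph natural transformation} $\eta:F\to G$ consists of natural
transformations $\eta(l):F(l)\to G(l)$ with components in $\X(l)$, such that
\begin{equation}\label{eq:trans}
\fm_\star\eta(1)=\eta(0)\fm_\star,\qquad
\varepsilon_G\circ\dm\eta(0)=\eta(1)\dm\circ\varepsilon_F.
\end{equation}
\end{definition}

The fibration $\FR$ is specified by these data. Its base morphisms $n\to m$
are the above functors $\M^n\to\M^m$, equivalently $m$-tuples of functors
$\M^n\to\M$. Its fiber over $n$ consists of the functors $\M^n\to\M$ and the
transformations between them. Reindexing is precomposition. We have to show
that this is a split $\lambda^\to$-fibration.

Let $\Sh$ be the category with objects $0,1$ presented by generators
$\fm_\top,\fm_\bot:1\to0$ and $\dm:0\to1$ and relations $\fm_\star\dm=\id$.
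Each $k:l\to l'$ in $\Sh$ acts as a functor $\X(l)\to\X(l')$.

\begin{definition}
The \emph{total category} $\tot\X$ has as objects those of $\X(0)$ and those
of $\X(1)$, taken disjointly. A morphism $a\to b$ \emph{over} $k:l\to l'$ is a
pair $(k,u)$ with $u:ka\to b$ in $\X(l')$, and
\[(k',u')\circ(k,u)\coloneqq(k'k,\;u'\circ k'u).\]
We identify $u$ with the \emph{vertical} morphism $(\id,u)$, and call
$\bar k\coloneqq(k,\id):a\to ka$ a \emph{lift} of $k$.
\end{definition}

The category $\tot\X$ is presented by the vertical morphisms and the lifts of
$\fm_\top,\fm_\bot,\dm$, subject to the identities and composition of each
$\X(l)$ and to
\begin{equation}\label{eq:rels}
\bar\fm_\star\circ u=\fm_\star u\circ\bar\fm_\star,\qquad
\bar\dm\circ u=\dm u\circ\bar\dm,\qquad
\bar\fm_\star\circ\bar\dm=\id.
\end{equation}
Indeed, these relations hold, and $(k,u)=u\circ\bar k$. The first two rewrite
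any word as a word of lifts followed by one vertical morphism. The third
identifies any two words of lifts with the same source and the same composite
in $\Sh$.

The same applies to $\tot\M\subseteq\tot\X$ and to the total category
$\tot\M^n$ of $\M^n$. The latter is the $n$-fold product of $\tot\M$ over
$\Sh$: a morphism is an $n$-tuple of morphisms over a common $k$, and
$\tot\M^0=\Sh$. Call a functor $\tot\M^n\to\tot\M^m$ \emph{admissible} if it
commutes with the projections to $\Sh$ and sends lifts of face maps to lifts
of face maps.

\begin{lemma}\label{lem:dictionary}
The functors $\M^n\to\M^m$ of Definition~\ref{def:functor} are exactly the
admissible functors $\tot\M^n\to\tot\M^m$, with their ordinary composition.
The transformations $F\to G$ are exactly the families of vertical morphisms
$\eta_x:Fx\to Gx$ of $\tot\X$ that are natural in $x\in\tot\M^n$.
\end{lemma}

\begin{proof}
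On generators, an admissible $F$ is given by functors $F(0),F(1)$ satisfying
$\fm_\star F(1)=F(0)\fm_\star$ on objects, and by morphisms
$F\bar\dm=(\dm,\varepsilon_F)$. It respects the three
relations~\eqref{eq:rels} iff, respectively,
$\fm_\star F(1)=F(0)\fm_\star$ on morphisms, $\varepsilon_F$ is natural, and
$\fm_\star\varepsilon_F=\id$. Since $\M(1)$ is a groupoid, $\varepsilon_F$ is
invertible. Composition is as claimed because
\[
GF\bar\dm=G(\varepsilon_F\circ\bar\dm)
=\big(\dm,\;G(1)\varepsilon_F\circ\varepsilon_GF(0)\big).
\]
Naturality of $\eta$ can be tested on generators. At vertical morphisms it is
naturality of $\eta(0)$ and $\eta(1)$. At $\bar\fm_\star$ and $\bar\dm$ it is
the first and the second equation of~\eqref{eq:trans}.
\end{proof}

Thus $\FR$ is a split fibration, since composition of functors and whiskering
are associative and unital. The object $n$ of its base is the $n$-th power of
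$1$, since a functor into $\tot\M^n$ is admissible iff its components are. The
objects over $n$ are the morphisms $n\to1$ by definition. It remains to treat
cartesian closure.

\section{Cartesian Closure in Total Categories}\label{sec:ccc}

A functor $k$ between cartesian closed categories has \emph{comparison
morphisms} $k\one\to\one$ and
$\kappa=\langle k\,\fst,k\,\snd\rangle:k(a\times b)\to ka\times kb$. When
$\kappa$ is invertible it has a third, namely the unique
$w:k(a\Rightarrow b)\to(ka\Rightarrow kb)$ with
\begin{equation}\label{eq:comparison}
\eval\circ(w\times\id)\circ\kappa=k\,\eval.
\end{equation}
Unfolded, Definition 52 of~\cite{sj} reads as follows.

\begin{definition}
$\R=(\X,\M)$ is \emph{cartesian closed} if $\X(0)$ and $\X(1)$ are cartesian
closed and:
\begin{itemize}
\item[(a)] the three comparison morphisms are identities for $\fm_\top$ and
$\fm_\bot$, and are relevant isomorphisms for $\dm$;
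\item[(b)] $u\times v$ and $u\Rightarrow v$ are relevant whenever $u$ and $v$
are.
\end{itemize}
\end{definition}

Fix such an $\R$. In $\tot\X$, a morphism out of $c$ over $k$ is just a
vertical morphism out of $kc$. So there is exactly one morphism $c\to\one$
over $k$, and composition with $\fst$ and $\snd$ identifies morphisms
$c\to b\times b'$ over $k$ with pairs of morphisms over $k$. For $u,v$ over
the same $k$ we may therefore put
$u\times v\coloneqq\langle u\circ\fst,v\circ\snd\rangle$. Composing with the
projections shows that $\times$ preserves identities and composition.
Exponentials have a similar universal property.

\begin{lemma}\label{lem:cancel}
Let $u:a\to b$ be a morphism of $\tot\M$ over $k:l\to l'$, and let $c$ and
$b'$ be objects of $\X(l)$ and $\X(l')$. Then $w\mapsto\eval\circ(w\times u)$
is a bijection from morphisms $c\to(b\Rightarrow b')$ over $k$ to morphisms
$c\times a\to b'$ over $k$ in $\tot\X$.
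\end{lemma}

\begin{proof}
For $u=(k,u_0)$ and $w=(k,w_0)$ we have
\[
\eval\circ(w\times u)
=\big(k,\;\eval\circ(w_0\times\id)\circ(\id\times u_0)\circ\kappa\big).
\]
So the map is uncurrying in $\X(l')$ followed by precomposition with
$(\id\times u_0)\circ\kappa$. Here $u_0$ is invertible because it is relevant,
and $\kappa$ is invertible because $k$ is a composite of product-preserving
functors.
\end{proof}

In particular, for $u:a\to b$ and $v:a'\to b'$ in $\tot\M$ over the same $k$,
there is a unique $[u,v]:(a\Rightarrow a')\to(b\Rightarrow b')$ over $k$ with
\begin{equation}\label{eq:exp}
\eval\circ([u,v]\times u)=v\circ\eval.
\end{equation}

\begin{lemma}\label{lem:formers}
The terminal objects, $\times$, and $[-,-]$ define admissible functors
$\tot\M^0\to\tot\M$, $\tot\M^2\to\tot\M$, and $\tot\M^2\to\tot\M$.
\end{lemma}

\begin{proof}
All three are functors into $\tot\X$ over $\Sh$. For $[-,-]$ this is the
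uniqueness in~\eqref{eq:exp}: the identity satisfies the equation for
$[\id,\id]$, and $[u',v']\circ[u,v]$ satisfies that for
$[u'\circ u,v'\circ v]$. It now suffices to inspect generators. Vertical ones
are sent to $\id_\one$, $u\times v$, and $u^{-1}\Rightarrow v$, which are
relevant by~(b). A lift of $k\in\{\fm_\top,\fm_\bot,\dm\}$ is sent to $(k,w)$,
where $w$ is the corresponding comparison morphism; for exponentials, this is
because~\eqref{eq:exp} with $u$ and $v$ lifts of $k$ is~\eqref{eq:comparison}.
By~(a), $(k,w)$ lies in $\tot\M$, and is a lift if $k$ is a face map.
\end{proof}

\begin{proposition}\label{prop:ccc}
If $\R$ is cartesian closed, then $\FR$ is a split $\lambda^\to$-fibration.
\end{proposition}

\begin{proof}
We describe the fibers as in Lemma~\ref{lem:dictionary}. Composing with the
functors of Lemma~\ref{lem:formers} gives objects $\one$, $F\times G$, and
$F\Rightarrow G$ over $n$. For $h:x\to y$ in $\tot\M^n$ we have
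$(F\times G)h=Fh\times Gh$ and $(F\Rightarrow G)h=[Fh,Gh]$. Define maps to
$\one$, projections, pairing, evaluation, and currying componentwise. The
equations and uniqueness clauses of a cartesian closed category hold at each
component, so only naturality at $h$ needs proof.

Maps to $\one$ are natural because there is only one morphism $Fx\to\one$ over
a given $k$. Projections are natural by the definition of $Fh\times Gh$, and
composing with them shows that pairings are natural. Evaluation is natural
by~\eqref{eq:exp}. Finally, let $\varphi:H\times F\to G$ be natural and let
$\psi_x$ be the currying of $\varphi_x$. Then
\begin{align*}
\eval\circ\big((\psi_y\circ Hh)\times Fh\big)
&=\varphi_y\circ(Hh\times Fh)=Gh\circ\varphi_x\\
&=Gh\circ\eval\circ(\psi_x\times\id)
=\eval\circ\big(([Fh,Gh]\circ\psi_x)\times Fh\big),
\end{align*}
where the last step is~\eqref{eq:exp}. Lemma~\ref{lem:cancel} gives
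$\psi_y\circ Hh=[Fh,Gh]\circ\psi_x$, as required.

Reindexing is precomposition, so it preserves all this structure on the nose.
\end{proof}

This is the same structure as in~\cite{sj}. For example,
$(F\Rightarrow G)\bar\dm=[\varepsilon_F,\varepsilon_G]\circ[\bar\dm,\bar\dm]$
says that $\varepsilon_{F\Rightarrow G}$ is the comparison morphism followed
by $\varepsilon_F^{-1}\Rightarrow\varepsilon_G$, which is its definition
there.

\section{Skeletons of Polymorphic Types}\label{sec:skeleton}

We use explicitly typed System F with types
\[T::=\alpha\mid\one\mid T\times T\mid T\to T\mid\forall\alpha.T\]
and the $\beta\eta$-laws for all type formers. Expressions in context are
taken up to renaming. A \emph{type substitution} $\sigma:\Gamma'\to\Gamma$
lists a type in context $\Gamma'$ for each variable of $\Gamma$.

Fix a $\lambda2$-fibration $U$. The usual clause
$\sem{\forall\alpha.B}=\forall_n\sem{B}$ would commute with substitution only
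up to isomorphism. We therefore separate off the part of $B$ that substitution
can affect.

\begin{definition}
Let $\Gamma\vdash\forall\alpha.B$. An occurrence of a subexpression in $B$,
possibly $B$ itself, is \emph{detached} if none of its free variables is bound
by the outer $\forall\alpha$ or by an enclosing quantifier of $B$. The maximal
detached occurrences $S_1,\ldots,S_r$, read from left to right, are the
\emph{arguments} of $\forall\alpha.B$. Replacing them in $B$ by distinct fresh
variables $\beta_1,\ldots,\beta_r$ gives its \emph{skeleton} $B^\circ$.
\end{definition}

The $S_i$ are types in context $\Gamma$. Every occurrence of a variable of
$\Gamma$ is detached, so $B^\circ$ is a type in context
$\beta_1,\ldots,\beta_r,\alpha$, and
$B=B^\circ[S_1/\beta_1,\ldots,S_r/\beta_r]$. The skeleton and each argument
have fewer syntax nodes than $\forall\alpha.B$.

\begin{example}
The type $\forall\alpha.\,(\gamma\to\gamma)\to(\alpha\to\gamma)$ has skeleton
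$\beta_1\to(\alpha\to\beta_2)$ and arguments $\gamma\to\gamma$ and $\gamma$.
\end{example}

\begin{lemma}\label{lem:skeleton}
The type $(\forall\alpha.B)[\sigma]$ has the same skeleton as
$\forall\alpha.B$, and its arguments are $S_1[\sigma],\ldots,S_r[\sigma]$.
\end{lemma}

\begin{proof}
Substitution changes $B$ only inside the $S_i$. Since it avoids capture, each
$S_i[\sigma]$ is detached. An occurrence in $B$ not contained in any $S_i$ is
not detached, so it has a free variable bound by an enclosing quantifier.
Substitution leaves that variable in place, so the occurrence does not become
detached.
\end{proof}

For the other type formers, we choose the cartesian closed structure of the
fibers so that reindexing preserves it on the nose (compare
\cite[Lemma 56]{sj}). Reindex the terminal object of $\E_0$ along $n\to0$. As
the product diagram of $X,Y$, take that of $\pi_1,\pi_2$ in $\E_2$ reindexed
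along $\langle X,Y\rangle$. Then fix an exponential diagram for $\pi_1,\pi_2$
with respect to these products, and reindex it in the same way. The resulting
diagrams have the required universal properties because reindexing preserves
them. They are strictly stable because $0$ is terminal and
$\langle X,Y\rangle\circ f=\langle f^*X,f^*Y\rangle$. Neither the fibers nor
the reindexing functors have changed.

\begin{definition}
For $\Gamma=\alpha_1,\ldots,\alpha_n$ put $\sem\Gamma\coloneqq n$. Define the
object $\sem{\Gamma\vdash T}$ of $\E_n$ by recursion on the size of $T$, for
all $\Gamma$ at once. Put $\sem{\alpha_i}\coloneqq\pi_i$, interpret
$\one,\times,\to$ by the structure just chosen, and put
\[
\sem{\forall\alpha.B}\coloneqq s^*\big(\forall_r\sem{B^\circ}\big),
\qquad\text{where }s\coloneqq\langle\sem{S_1},\ldots,\sem{S_r}\rangle:n\to r.
\]
For $\sigma:\Gamma'\to\Gamma$, let $\sem\sigma:\sem{\Gamma'}\to\sem\Gamma$ be
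the tuple of the interpretations of its entries.
\end{definition}

\begin{lemma}\label{lem:types}
We have $\sem{T[\sigma]}=\sem\sigma^*\sem T$ for all $T$ and $\sigma$.
Moreover, for the types $T=\forall\alpha.B$ there are universal morphisms
$e_T:p^*\sem T\to\sem B$ such that
\begin{equation}\label{eq:stable}
e_{T[\sigma]}=(\sem\sigma^+)^*e_T.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is an induction on the size of $T$. For variables it is the
definition of $\sem\sigma$, and for $\one,\times,\to$ it is strict stability.
For $\forall\alpha.B$, Lemma~\ref{lem:skeleton} and the induction hypothesis
for the $S_i$ show that substitution keeps $B^\circ$ and replaces $s$ by
$s\circ\sem\sigma$, which gives the claim.

In particular, weakening by a type variable is interpreted by $p^*$. Hence the
extension of any $\sigma$ by $\alpha\mapsto\alpha$ is interpreted by
$\sem\sigma^+$. Applied to the substitution $(S_1,\ldots,S_r)$, this gives
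$\sem B=(s^+)^*\sem{B^\circ}$. So we may put
\[e_T\coloneqq(s^+)^*c_{\sem{B^\circ}}.\]
This is universal by Beck-Chevalley, and replacing $s$ by $s\circ\sem\sigma$
gives~\eqref{eq:stable}.
\end{proof}

Universality of $e_T$ says that $\sem{\forall\alpha.B}$ is a value at $\sem B$
of the right adjoint to weakening. It is thus canonically isomorphic to
$\forall_n\sem B$.

\section{Soundness of Parametric Models}\label{sec:main}

We interpret a term context $\Delta$ as the product $\sem\Delta$ of the
interpretations of its types, and a term $\Gamma;\Delta\vdash t:T$ as a
morphism $\sem t:\sem\Delta\to\sem T$ in the fiber over $\sem\Gamma$.
Variables are projections. The unit, pairs, projections, and
$\lambda$-abstraction are given by the map to $\one$, pairing, composition
with projections, and currying, and
$\sem{t\,u}\coloneqq\eval\circ\langle\sem t,\sem u\rangle$. For
$T=\forall\alpha.B$, type abstraction and type application are defined by
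\begin{equation}\label{eq:terms}
e_T\circ p^*\sem{\Lambda\alpha.t}=\sem t,\qquad
\sem{u\,S}\coloneqq a_S^*(e_T)\circ\sem u,
\end{equation}
where $a_S\coloneqq\langle\id,\sem S\rangle:n\to n+1$ interprets the
substitution $[S/\alpha]$. By Lemma~\ref{lem:types}, the premise
$\Gamma,\alpha;\Delta\vdash t:B$ gives a morphism $p^*\sem\Delta\to\sem B$, so
the first equation has a unique solution. The same lemma and $p\circ a_S=\id$
show that $a_S^*(e_T)$ goes from $\sem T$ to $\sem{B[S/\alpha]}$.

\begin{proposition}\label{prop:sound}
Every $\lambda2$-fibration is a sound model of System F under this
interpretation. That is, $\beta\eta$-equal terms have equal interpretations,
and
\[
\text{(i)}\quad\sem{t[\sigma]}=\sem\sigma^*\sem t,\qquad\qquad
\text{(ii)}\quad\sem{t[\delta]}=\sem t\circ\sem\delta
\]
for all type substitutions $\sigma$ and term substitutions $\delta$, where
$\sem\delta$ is the tuple of the interpretations of the entries of $\delta$.
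\end{proposition}

\begin{proof}
We prove (i) by induction on $t$, writing $f=\sem\sigma$. The simply typed
cases hold because $f^*$ strictly preserves the cartesian closed structure.
For type abstraction, apply $(f^+)^*$ to the first equation
of~\eqref{eq:terms}. By~\eqref{eq:stable} and the induction hypothesis,
\[e_{T[\sigma]}\circ p^*f^*\sem{\Lambda\alpha.t}=\sem{t[\sigma,\alpha]},\]
which is the equation defining $\sem{(\Lambda\alpha.t)[\sigma]}$. For type
application, $a_S\circ f=f^+\circ a_{S[\sigma]}$ and~\eqref{eq:stable} give
$f^*a_S^*(e_T)=a_{S[\sigma]}^*(e_{T[\sigma]})$, as needed.

We prove (ii) by induction on $t$, first when $\delta$ consists of variables
and then in general. The first pass supplies the weakening needed under a
$\lambda$ in the second. The simply typed cases are the naturality of the map
to $\one$, pairing, and currying. Type application is postcomposition, so it
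commutes with precomposition. For type abstraction, (i) shows that $\delta$
weakened by $\alpha$ is interpreted by $p^*\sem\delta$. Hence
\[
e_T\circ p^*\big(\sem{\Lambda\alpha.t}\circ\sem\delta\big)
=\sem t\circ p^*\sem\delta=\sem{t[\delta]},
\]
which is the equation defining $\sem{(\Lambda\alpha.t)[\delta]}$.

Given (ii), the $\beta\eta$-laws for $\one,\times,\to$ are the equations of a
cartesian closed category. The $\beta$-law for $\forall$ follows from
$p\circ a_S=\id$ and (i):
\[
\sem{(\Lambda\alpha.t)\,S}
=a_S^*\big(e_T\circ p^*\sem{\Lambda\alpha.t}\big)
=a_S^*\sem t=\sem{t[S/\alpha]}.
\]
For the $\eta$-law, let $u:T$ with $\alpha$ fresh. By (i), \eqref{eq:stable},
and $p^+\circ a_\alpha=\id$,
\[
\sem{u\,\alpha}=a_\alpha^*(p^+)^*(e_T)\circ p^*\sem u=e_T\circ p^*\sem u,
\]
so $\sem{\Lambda\alpha.u\,\alpha}=\sem u$. The congruence rules hold because
each clause depends on subterms only through their types and interpretations.
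\end{proof}

Proposition~\ref{prop:ccc} allows us to state Sojakova and Johann's definition
of a parametric model~\cite[Definition 64]{sj}, and then their theorem.

\begin{definition}
Let $\R$ be a cartesian closed reflexive graph category with isomorphisms. A
\emph{parametric model of System F over $\R$} is a pair $(U,\mu)$, where $U$
is a $\lambda2$-fibration and $\mu:U\to\FR$ is a morphism of
$\lambda^\to$-fibrations that is fully faithful and essentially surjective on
the fibers over $0$.
\end{definition}

A morphism here is a fibered functor preserving the $\lambda^\to$-structure.
Preservation may be strict or up to isomorphism. In either case $\mu$ gives a
functor $\mu_n$ from $\E_n$ to the fiber of $\FR$ over $n$, after reindexing
along $n\cong\mu(n)$ if necessary.

\begin{theorem}[Sojakova and Johann]\label{thm:main}
Let $\R=(\X,\M)$ be a cartesian closed reflexive graph category with
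isomorphisms, and let $(U,\mu)$ be a parametric model over $\R$. Then $U$ is a
sound model of System F, and through $\mu$:
\begin{itemize}
\item each type $\Gamma\vdash T$ acts as a face map- and degeneracy-preserving
reflexive graph functor $\M^{|\Gamma|}\to\M$;
\item each term $\Gamma;\Delta\vdash t:T$ acts as a face map- and
degeneracy-preserving reflexive graph natural transformation, with components
in $\X$, from the functor of $\Delta$ to that of $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Soundness is Proposition~\ref{prop:sound}. For $n=|\Gamma|$, the objects
$\mu_n\sem\Delta$ and $\mu_n\sem T$ and the morphism $\mu_n\sem t$ between
them lie in the fiber of $\FR$ over $n$, which consists of exactly such
functors and transformations. Terms that are $\beta\eta$-equal have the same
$\sem t$, and hence the same $\mu_n\sem t$.
\end{proof}

\section{Discussion}

We can now match the two proofs. Lemma~\ref{lem:dictionary} replaces the
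verification of the composition and substitution laws
in~\cite[Lemmas 25 and 34]{sj}. Section~\ref{sec:ccc} replaces the separate
naturality, face map, and degeneracy arguments
of~\cite[Lemmas 41, 46, and 51]{sj}. The naturality and coherence of the
comparison morphisms, which are inputs to those arguments, are here contained
in the functoriality asserted by Lemma~\ref{lem:formers}.
Sections~\ref{sec:skeleton} and~\ref{sec:main} replace both the passage to a
split $\lambda2$-fibration and the appeal to Seely's theorem. If all the
structure of $U$ is already strictly stable, then
$\sem{\forall\alpha.B}=\forall_n\sem B$ and $e_T$ is the counit, so we recover
Seely's interpretation, and the proof of Proposition~\ref{prop:sound} is the
usual one.

No hypothesis has been added. Relations may be proof-relevant, and $\C$ needs
no coproducts, since total categories are formed stage by stage. The
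distinctness of the face maps and the condition on $\mu$ over $0$ are never
used; their role is to delimit which models count as parametric. The existence
of the adjoints $\forall_n$ is a hypothesis of the theorem, here as
in~\cite{sj}. Their construction in the PER, Reynolds, and proof-relevant
models is a separate part of that paper, which we have not revisited.

\end{document}
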